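\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\header}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dout}{d_{out}}
\newcommand{\one}{\mathbf{1}}

\title{Personalized PageRank to a Target Node:\\ The Exponent $4/3$ and Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Personalized PageRank (PPR) value $\pi(s,t)$ is the probability that a discounted random walk from $s$ stops at $t$. A single-target query fixes $t$ and estimates $\pi(s,t)$ for all $s$. For additive error $\e$, the fastest known method is Randomized Backward Search (RBS) of Wang, Wei, Gan, Wang and Huang (KDD 2020). Its cost exceeds the output bound $N=n\pi(t)/\e$ by the square root of the out-degrees, where $\pi(t)$ is the PageRank of $t$.

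Using the same sorted adjacency lists, we answer the query in $O(N^{4/3})$ expected time on every directed graph, whatever its degrees. For $99\%$ of the targets this is $O(\e^{-4/3})$, compared with $\tilde O(\min\{\sqrt{\bar d}/\e,\e^{-2}\})$ for RBS on a graph of average degree $\bar d$. The same algorithm removes the logarithmic factors from both bounds of RBS when the failure probability is constant. We also prove matching lower bounds. In particular, the exponent $4/3$ is optimal and $\tilde O(N)$ time is impossible. Together, the results determine up to constant factors how many graph accesses the query needs, as a function of the graph size, the maximum out-degree, the PageRank of the target, the additive and relative errors, and the failure probability.
\end{abstract}

\section{Introduction}

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.6}
\caption{Single-target PPR with constant failure probability. Here $N=n\pi(t)/\e$ and $\Delta$ is the maximum out-degree. ``Typical'' excludes a small constant fraction of the targets. The lower bounds in the last column are capped at $m$.}\label{tbl:compare}
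\medskip
\begin{tabular}{|l|c|c|c|}\hline
Error, target & Backward Search~\cite{ABC,LG} & RBS~\cite{RBS} & This paper\\ \hline
Additive, given & $O(N\Delta)$ & $\tilde O(\min\{N\sqrt\Delta,N/\e\})$ & $\Theta(\min\{N\sqrt\Delta,N/\e,N^{4/3}\})$\\ \hline
Additive, typical & $O(\bar d/\e)$ & $\tilde O(\min\{\sqrt{\bar d}/\e,\e^{-2}\})$ & $\Theta(\min\{\sqrt{\bar d}/\e,\e^{-4/3}\})$\\ \hline
Additive, mean over $t$ & $O(\bar d/\e)$ & $\tilde O(\min\{\sqrt{\bar d}/\e,\e^{-2}\})$ & $\Theta(\min\{\sqrt{\bar d}/\e,\e^{-2}\})$\\ \hline
Relative, given & $O(\Delta n\pi(t)/\delta)$ & $\tilde O(n\pi(t)/\delta)$ & $\Theta(n\pi(t)/\delta)$\\ \hline
\end{tabular}
\end{table}

\emph{Personalized PageRank (PPR)}~\cite{Page} scores one node of a graph from the viewpoint of another. Let $G=(V,E)$ be a directed graph with $n$ nodes and $m$ edges, in which every node has an out-neighbor. An \emph{$\alpha$-discounted random walk} stops with probability $\alpha$ before each step, and otherwise follows a uniformly random out-edge. The PPR value $\pi(s,t)$ is the probability that such a walk from $s$ stops at $t$. Thus $\sum_t\pi(s,t)=1$ and $\sum_s\pi(s,t)=n\pi(t)$, where $\pi(t)$ is the PageRank of $t$. As usual, $\alpha\in(0,1)$ is a constant.

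One may ask for an entry, a row, a column, or the whole of the PPR matrix. We study the column, which is called the \emph{single-target query}. At most $n\pi(t)/\e$ of its entries exceed $\e$, so an approximate answer can be much smaller than the graph. The question is how close the running time can come to this output bound.

\subsection{Motivations and Concrete Applications}

Single-target queries are a subroutine in several other tasks. Section~\ref{sec:app} gives the consequences of our results for the following three.

\header{Heavy hitters in PPR.} A heavy hitter of $t$ is a source that supplies at least a $\phi$ fraction of the PageRank of $t$~\cite{WT}. Classifying the sources near this threshold requires a small relative error, so the dependence on that error matters.

\header{Approximate PPR matrix.} Embedding methods such as STRAP~\cite{STRAP} assemble an entrywise approximation of the PPR matrix, one column at a time.

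\header{Single-source queries on undirected graphs.} On an undirected graph, a row of the PPR matrix is a rescaled column. A faster single-target algorithm therefore also helps with single-source queries.

\header{Theoretical motivations.} Wang, Wei, Gan, Wang and Huang~\cite{RBS} showed that the output bound is attainable up to logarithmic factors for constant \emph{relative} error, once each in-adjacency list is sorted by out-degree. For \emph{additive} error their algorithm RBS takes
\begin{equation}\label{eq:rbs}
\tilde O\Big(\frac1\e\sum_{u\in V}\pi(u,t)\sqrt{\dout(u)}\Big)
\end{equation}
time, which averages to $\tilde O(\sqrt{\bar d}/\e)$ over the targets. Later lower bounds concern either unsorted lists~\cite{WWWY} or constant relative error~\cite{BJTWY,JLLX}. They do not tell us whether the square root in~\eqref{eq:rbs} is necessary, or whether $\tilde O(n\pi(t)/\e)$ time is possible with sorted lists. We show that the square root can be capped at $(n\pi(t)/\e)^{1/3}$, and that this cap is optimal.

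\subsection{Problem Definition and Contributions}

\header{Problem definition.} We use the error criterion of~\cite{BJTWY}, but treat none of its parameters as a constant.

\begin{definition}[Approximate single-target PPR]\label{def:query}
The input is a graph $G$, a target $t$, and parameters $c,\delta\in(0,1]$ and $p_f\in(0,1/3]$. The output is a vector $\hat\pi(\cdot,t)$, listed by its nonzero entries, such that for each $s\in V$,
\[
\Pr\big[\,|\hat\pi(s,t)-\pi(s,t)|>c\cdot\max\{\pi(s,t),\delta\}\,\big]\le p_f .
\]
\end{definition}

The choice $c=\e$, $\delta=1$ is the additive-error query of~\cite{RBS}. The choice $c=1/10$ answers their relative-error query. With $p_f=n^{-2}$, all estimates are correct simultaneously with probability at least $1-1/n$. Throughout, we write
\[
\e=c\delta,\qquad N=\frac{n\pi(t)}{\e},\qquad L=\Big\lceil\log_2\frac1{p_f}\Big\rceil\ge2,
\]
\begin{equation}\label{eq:gamma}
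g(D)=\min\{D,\sqrt{LD}\},\qquad
\Gamma(D,N)=\min\big\{g(D),\ L/c,\ (L^2N)^{1/3},\ N\big\}.
\end{equation}

\header{Contributions.} We give an algorithm, \emph{Prioritized Randomized Backward Search (PRBS)}, and lower bounds that match it. Table~\ref{tbl:compare} lists the main special cases.
\begin{itemize}
\item PRBS runs in $O(N\cdot\Gamma(\Delta,N))$ expected time without knowing $\pi(t)$. For constant $p_f$, it replaces~\eqref{eq:rbs} by
\[
O\Big(\frac1\e\sum_{u\in V}\pi(u,t)\cdot\min\big\{\sqrt{\dout(u)},\ N^{1/3},\ 1/c\big\}\Big).
\]
This bound implies both main theorems of~\cite{RBS} and can be polynomially smaller. On a regular graph of degree $\e^{-2}$, for example, the bound for additive error falls from $\tilde O(\e^{-2})$ to $O(\e^{-4/3})$ for every target.
\item Every algorithm needs $\Omega(\min\{m,N\cdot\Gamma(\Delta,N)\})$ graph accesses in the worst case, even with sorted lists, adjacency tests and random node sampling. We also prove matching bounds for a typical target and for the mean over all targets. The latter shows that the mean cost $\sqrt{\bar d}/\e$ is optimal whenever it is below $\min\{m,\e^{-2}\}$.
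\end{itemize}

\section{Preliminary}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{Table of notations.}\label{tbl:notation}
\medskip
\begin{tabular}{|l|l|}\hline
$N_{in}(v)$, $\dout(u)$ & in-neighbors of $v$, out-degree of $u$\\ \hline
$\bar d$, $\Delta$ & average degree $m/n$, maximum out-degree\\ \hline
$\beta$ & $1-\alpha$\\ \hline
$P$ & transition matrix: $P(u,v)=1/\dout(u)$ if $(u,v)\in E$, else $0$\\ \hline
$\Pi$ & PPR matrix $\alpha\sum_{i\ge0}\beta^iP^i$, which is row-stochastic\\ \hline
$x$ & the vector $\Pi e_t$, so that $x(s)=\pi(s,t)$\\ \hline
$M$, $M_\e$ & $\sum_vx(v)=n\pi(t)$, and the same sum over $v$ with $x(v)\ge\e$\\ \hline
$\|Y\|_L$ & $(\E|Y|^L)^{1/L}$ for a random variable $Y$\\ \hline
\end{tabular}
\end{table}

Table~\ref{tbl:notation} collects our notation. Inequalities between vectors are entrywise. Hidden constants depend only on $\alpha$ unless stated otherwise, and $\tilde O$ also hides logarithmic factors.

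An algorithm accesses the graph by \emph{probes}. A probe returns an in- or out-degree, the $i$-th out-neighbor of a node, the $i$-th in-neighbor of a node in order of nondecreasing out-degree, whether a given edge exists, or a random node. This is the strongest model considered in~\cite{BJTWY}. PRBS uses only degrees and sorted in-neighbors. Time is measured on a unit-cost RAM with real arithmetic (including roots and binary exponents), uniform random numbers, and dictionaries with constant expected access time.

\subsection{Existing Methods}

\header{Power Method}~\cite{Page} iterates the equation $x=\beta Px+\alpha e_t$. It reaches additive error $\e$ in $O(m\log(2/\e))$ time.

\header{Backward Search}~\cite{ABC,LG} keeps a reserve vector $\hat x$ and a residue vector $r$ with $x=\hat x+\Pi r$. A push at $v$ moves an $\alpha$ fraction of $r(v)$ to $\hat x(v)$, clears $r(v)$, and updates the residue of every in-neighbor. Lofgren and Goel~\cite{LG} always push the largest residue. The cost is $O(\e^{-1}\sum_u\pi(u,t)\dout(u))$~\cite{RBS}.

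\header{Randomized Backward Search}~\cite{RBS} proceeds hop by hop. It rounds each small increment at $u$, without bias, to either zero or a fixed grain proportional to $1/\lambda(u)$. All in-neighbors share one random number, so those that receive a nonzero increment form a prefix of the sorted list. The sampling function $\lambda(u)=\sqrt{\dout(u)}$ gives~\eqref{eq:rbs}. The function $\lambda(u)=1$ gives $\tilde O(n\pi(t)/(c^2\delta))$ time. For additive error the latter is $\tilde O(N/\e)$, which is the best earlier degree-free bound that we know.

\subsection{Other Related Work}

Wang, Wei, Wen and Yang~\cite{WWWY} prove that Backward Search is worst-case optimal under local access to unsorted lists. Bertram et al.~\cite{BJTWY} determine the complexity for constant $c$ and $p_f$, up to logarithmic factors, under each combination of the optional probes. Jiang et al.~\cite{JLLX} prove an $\Omega(\min\{m,n\log n/\delta\})$ worst-case bound for constant $c$ when all estimates must be correct together. Undirected graphs are treated in~\cite{BJ}, instance-optimal single-pair queries in~\cite{Inst}, and extensions of RBS to other propagation rules in~\cite{AGP,AGP2}.

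Several of our tools come from earlier work. The randomized push and the square-root sampling function are due to~\cite{RBS}, and the push order is due to~\cite{LG}. That rounding preserves the push invariant in expectation is used in~\cite{BJTWY,TWWY}. Weare and Webber~\cite{WW} beat the Monte Carlo rate by exploiting the decay of the solution, for single-source vectors in the Euclidean norm. Our lower bound hides bits in degree-preserving edge swaps, a standard device (see, e.g.,~\cite{BJTWY}), arranged here as a $2$-lift~\cite{BL}. It then applies the change-of-measure argument familiar from bandit problems~\cite{KCG}.

\section{The PRBS Algorithm}

\header{High-level ideas.} PRBS differs from RBS in two ways. First, it caps the sampling function. To see why this is safe, suppose that each edge $(u,v)$ carries its whole load of about $x(v)/\dout(u)$ at once, and that loads below a grain $\vartheta$ are rounded. The rounding variance on the edge is at most both $\vartheta^2$ and $\vartheta x(v)/\dout(u)$. The two bounds of RBS correspond to using one of these estimates on all edges. Their geometric mean, followed by Cauchy--Schwarz, bounds the variance created at $u$ by
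\[
\sum_{v:(u,v)\in E}\vartheta^{3/2}\sqrt{\frac{x(v)}{\dout(u)}}\ \le\ \vartheta^{3/2}\sqrt M .
\]
The degree has disappeared. The right side equals $\e^2$ for $\vartheta=\e/N^{1/3}$, and the work is then $M/\vartheta=N^{4/3}$.

An edge actually carries its load in many installments, and hop-by-hop processing pays for each hop separately. Our second change is to drop the hops and always push a nearly largest residue. When the first increment at $u$ is rounded, all residues in the graph are already small. From then on, each out-edge of $u$ carries only a constant number of grains in expectation. The calculation above therefore holds up to a constant factor.

\header{Sorted adjacency lists and buckets.} As in~\cite{RBS}, the in-adjacency lists are sorted by out-degree once, in $O(m)$ time. During a query, a node $v$ with $r(v)\ge\theta$ is stored in bucket $\lfloor\log_2(r(v)/\theta)\rfloor$, where $\theta$ is the stopping threshold. The residue of any node in the highest nonempty bucket is more than half of the largest residue.

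\header{Algorithm description.} The basic routine, Algorithm~\ref{alg:search}, takes a threshold $\theta\in(0,1]$, an integer $L\ge2$ and a cap $\Lambda\ge L$. It uses
\[
\lambda(u)=\min\big\{\dout(u),\sqrt{L\dout(u)},\Lambda\big\},\qquad
\tau(u)=\frac{\theta\,\dout(u)}{\lambda(u)}\ge\theta .
\]
A push of size $\rho\ge\tau(u)$ updates the in-neighbor $u$ exactly. A smaller push gives it $\beta\theta/\lambda(u)$ with probability $\rho/\tau(u)$. Since $\tau(u)$ is nondecreasing in $\dout(u)$, the updated nodes form a prefix of the sorted list, and the scan stops at the first node that fails the test.

\begin{algorithm}[t]
\caption{$\textsc{Search}(\theta,L,\Lambda)$}\label{alg:search}
$\hat x\gets0$, $r\gets e_t$\;
\While{some residue is at least $\theta$}{
 $v\gets$ the first node of the highest nonempty bucket\;
 $\rho\gets r(v)$, $r(v)\gets0$, $\hat x(v)\gets\hat x(v)+\alpha\rho$\;
 draw $\xi$ uniformly from $(0,1]$\;
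 \For{each $u\in N_{in}(v)$ with $\xi\,\tau(u)\le\rho$}{
  $r(u)\gets r(u)+\beta\max\{\rho,\tau(u)\}/\dout(u)$\;
 }
}
\Return $\hat x$\;
\end{algorithm}

\begin{algorithm}[t]
\caption{The randomized branch of PRBS}\label{alg:main}
$\theta\gets10^{-6}\alpha^2\e$\;
$\hat M\gets$ the sum of the entries of $\textsc{Search}(\theta,L,L)$\;
$\Lambda\gets\min\{L/c,\ L+(2L^2\hat M/\e)^{1/3}\}$\;
\Return $\textsc{Search}(\theta,L,\Lambda)$, run with fresh randomness\;
\end{algorithm}

The right cap depends on the unknown $M$, so Algorithm~\ref{alg:main} chooses it from a cheap pilot run. We have not optimized the numerical constants.

PRBS also has a \emph{deterministic branch}, which matters only when $L>N$. For $J=2,4,8,\dots$, it runs $\textsc{Search}(\e/2,J,J)$ with $\xi$ fixed to $1$, and abandons the run if it needs more than $J$ pushes. It returns the output of the first run that completes. PRBS alternates single steps of the two branches and returns the first answer.

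\section{Analysis}\label{sec:analysis}

Our two theorems give the cost of PRBS and show that it is optimal. The functions $g$ and $\Gamma$ are defined in~\eqref{eq:gamma}.

\begin{theorem}\label{thm:upper}
PRBS answers the query of Definition~\ref{def:query} in expected time
\begin{equation}\label{eq:upper}
O\Big(\min\Big\{N^2,\ \frac1\e\sum_{u\in V}\pi(u,t)\min\big\{g(\dout(u)),\,L/c,\,L+(L^2N)^{1/3}\big\}\Big\}\Big).
\end{equation}
In particular, the expected time is
\begin{enumerate}
\item $O(N\cdot\Gamma(\Delta,N))$ for every target;
\item $O(\Gamma(\bar d,1/\e)/\e)$ for all but $\zeta n$ targets, for any fixed $\zeta>0$, where the constant depends on $\zeta$;
\item $O(\min\{g(\bar d),L/c\}/\e)$ on average over the targets.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $c\le1/10$, $\e=c\delta\le\alpha\beta^3/80$, $p_f\le1/3$ and $n\le m\le n^2$. Fix any algorithm that satisfies Definition~\ref{def:query}. Each of the following holds on some simple graph with $\Theta(n)$ nodes and $\Theta(m)$ edges.
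\begin{enumerate}
\item For any prescribed $\Delta\in[\bar d,n]$ and $M\in[1,n]$, the out-degrees are $O(\Delta)$, and some target $t$ with $\sum_s\pi(s,t)=\Theta(M)$ takes $\Omega(\min\{m,N\cdot\Gamma(\Delta,N)\})$ expected probes, where $N=M/\e$.
\item There are $\Omega(n)$ targets that each take $\Omega(\min\{m,\Gamma(\bar d,1/\e)/\e\})$ expected probes.
\item A uniformly random target takes $\Omega(\min\{m,\min\{g(\bar d),L/c\}/\e\})$ expected probes.
\end{enumerate}
\end{theorem}

If PRBS stores the answers to its probes, it makes only $O(m)$ of them. The two theorems therefore match up to constant factors in the number of probes. They also match in running time whenever the upper bound is $O(m)$. In the remaining range, the Power Method is within a factor $O(\log(1/\e))$ of optimal. The case $L=\Theta(\log n)$ gives tight bounds for algorithms that must be correct at all sources simultaneously with probability $1-1/n$.

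Theorem~\ref{thm:upper} rests on five lemmas. Let $\hat x_j$ and $r_j$ be the vectors of \textsc{Search} after $j$ pushes, kept constant after termination. Let push $j$ have node $v_j$ and size $\rho_j$, with $\rho_j=0$ after termination. Put
\[
Z_j=\hat x_j+\Pi r_j,\qquad\text{so that } Z_0=x .
\]
The first lemma gives unbiasedness and the cost of one search.

\begin{lemma}\label{lem:cost}
For each $s$, the sequence $Z_j(s)$ is a martingale whose steps have absolute value at most $\theta/L$. The search terminates almost surely, its output satisfies $\E[\hat x]\le x$, and its expected time is $O(\theta^{-1}\sum_u\lambda(u)x(u))$.
\end{lemma}

Next, rounding does not inflate the reserves much. We allow arbitrary initial residues so that the lemma can be applied from the middle of a run.

\begin{lemma}\label{lem:growth}
Start \textsc{Search} with zero reserves, any residue vector $r_0\ge0$, and any order within the buckets. Then $\|\hat x_j(v)\|_L\le2(\Pi r_0)(v)+16\theta/\alpha$ for all $v$ and $j$.
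\end{lemma}

The conditional variances of the first $j$ increments at $u$ sum to at most
\begin{equation}\label{eq:U}
U_j(u)=\frac{\theta}{\lambda(u)}\sum_{i\le j:\ \rho_i<\tau(u)}\beta\rho_iP(u,v_i).
\end{equation}
The following bound on this quantity is where the push order is used.

\begin{lemma}\label{lem:variation}
For all $u$ and $j$,
\[
\|U_j(u)\|_L\le\frac{20}{\alpha^2}\cdot\frac{\theta}{\lambda(u)}\sum_{v}\beta P(u,v)\min\{\tau(u),\,x(v)+\theta\}.
\]
\end{lemma}

It yields two sufficient conditions on the cap.

\begin{lemma}\label{lem:error}
Let $\e,c\in(0,1]$, $\theta=10^{-6}\alpha^2\e$ and $\Lambda\ge L$. Suppose that \textup{(a)} $\Lambda\ge L/c$, or \textup{(b)} $\Lambda^3\ge L^2M_\e/\e$. Then the output of $\textsc{Search}(\theta,L,\Lambda)$ satisfies
\[
\|\hat x(s)-x(s)\|_L\le\tfrac18\max\{\e,c\,x(s)\}\qquad\text{for all } s\in V.
\]
\end{lemma}

\begin{lemma}\label{lem:det}
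The deterministic branch has additive error at most $\e$ at every node and takes $O(N^2)$ time.
\end{lemma}

\header{The hard instance.} For Theorem~\ref{thm:lower}, we build a gadget from positive integers $R,k,h$ and a matrix $z\in\{0,1\}^{R\times k}$. It has nodes $u_{i,b}$ and $v_{j,b}$ for $i\in[R]$, $j\in[k]$ and $b\in\{0,1\}$, a hub $w$, and two nodes $o,o'$ that point to each other. The edges are
\[
u_{i,b}\to v_{j,\,b\oplus z_{ij}},\qquad v_{j,1}\to w,\qquad v_{j,0}\to o .
\]
The hub gets one of two tails. In the \emph{fan}, $w$ points to $h$ targets. In the \emph{path}, a directed path with $1+\lfloor\log_{1/\beta}h\rfloor$ edges leads from $w$ to a single target. Each target points to $o$.

For either tail and any target $t$, the value $q=\pi(w,t)$ lies in $[\alpha\beta/h,\alpha/h]$. Writing $S_i=\sum_jz_{ij}$, we have
\begin{equation}\label{eq:gadget}
\pi(u_{i,0},t)=\frac{\beta^2q}{k}S_i,\qquad
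\pi(u_{i,1},t)=\frac{\beta^2q}{k}(k-S_i),\qquad
\sum_s\pi(s,t)\le1+\frac{R+k}{h}.
\end{equation}
The degrees and the PageRank of $t$ do not depend on $z$. Order the out-list of $u_{i,b}$ by $j$ and the in-list of $v_{j,b}$ by $i$. This in-list is sorted, since all its members have out-degree $k$. Every probe can now be answered by \emph{reading} at most one entry of $z$, even if the algorithm knows all node names. The last lemma says that a constant fraction of the entries must be read.

\begin{lemma}\label{lem:gadget}
Let $c,\e,p_f$ be as in Theorem~\ref{thm:lower}, and let the reals $R,k,h,\gamma\ge1$ satisfy
\begin{equation}\label{eq:feasible}
\gamma\le\min\{g(k),L/c\},\qquad hk\le\gamma/\e .
\end{equation}
There are integers $R'=\Theta(R)$, $k'=\Theta(k)$, $h'=\Theta(h)$ and a distribution of $z\in\{0,1\}^{R'\times k'}$ with the following property. On the resulting gadget, with either tail and any of its targets, every correct algorithm reads $\Omega(Rk)$ distinct entries of $z$ in expectation. This remains true if we add nodes, independently of $z$, whose out-edges lead only to targets or to added nodes.
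\end{lemma}

All proofs are in the appendix.

\section{Applications}\label{sec:app}

We take $p_f=n^{-3}$ in this section, so that all estimates are correct together with high probability. The stated times are expected times after sorting.

\header{Heavy hitters in PPR.} Given $\pi(t)$, put $\delta=\phi n\pi(t)$. The task is to report every $s$ with $\pi(s,t)>(1+c)\delta$ and no $s$ with $\pi(s,t)<(1-c)\delta$. If $\delta>1$, the empty set is a valid answer. Otherwise, run PRBS with parameters $c/3$ and $\delta$, and report the sources whose estimate is at least $\delta$. This is correct because $(1-c/3)(1+c)\ge1$ and $(1-c)+c/3<1$. Since $N=3/(c\phi)$, the time is
\[
O\Big(\min\Big\{\frac{\log n}{c^2\phi},\ \frac{\log^{2/3}n}{(c\phi)^{4/3}}\Big\}\Big).
\]
The second term improves on the degree-free bound $\tilde O(1/(c^2\phi))$ of RBS when $c\ll\sqrt\phi$.

\header{Approximate PPR matrix.} Running PRBS for every target approximates $\Pi$ entrywise within $\e$ in time
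\[
O\Big(\min\Big\{\frac{n\sqrt{\bar d\log n}}{\e},\ \frac{\log^{2/3}n}{\e^{4/3}}\sum_{t\in V}(n\pi(t))^{4/3}\Big\}\Big).
\]
If every PageRank is $O(1/n)$, this is $\tilde O(n/\e^{4/3})$ however dense the graph is.

\header{Single-source queries on undirected graphs.} Let the degrees $d(\cdot)$ lie in $[d_{\min},\Delta]$. Reversibility gives $\pi(s,v)=\pi(v,s)d(v)/d(s)$, and hence $n\pi(s)\le d(s)/d_{\min}$. A query to the target $s$ with additive error $\e d(s)/\Delta$ yields every $\pi(s,v)$ within $\e$, in time $O((\Delta/(d_{\min}\e))^{4/3}\log^{2/3}n)$. On regular graphs no sorting is needed and the time is $\tilde O(\e^{-4/3})$. Earlier bounds are $\tilde O(\sqrt\Delta/\e)$~\cite{WWY} and $O(\e^{-2})$~\cite{JLLX}.

\section{Conclusion}

We have determined the number of probes needed for single-target PPR with sorted adjacency lists, up to factors depending on $\alpha$. For additive error and constant failure probability, the best bound in terms of the output size $N$ alone is $\Theta(N^{4/3})$. The results are theoretical, and we have not evaluated PRBS experimentally. Our lower bounds are worst-case over graphs with given parameters, and they do not cover arbitrary precomputed indexes. It remains open whether some other index built in near-linear time can beat the exponent $4/3$.

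\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:cost}}

\emph{Unbiasedness.} Condition on the history before push $j$, which determines $v=v_j$ and $\rho=\rho_j\ge\theta$. Let $X$ be the vector of increments added to the residues, and put $D_j=X-\beta\rho Pe_v$. Since $\Pi(I-\beta P)=\alpha I$,
\begin{equation}\label{eq:step}
Z_j-Z_{j-1}=\alpha\rho e_v+\Pi(X-\rho e_v)=\Pi D_j .
\end{equation}
We have $D_j(u)=0$ unless $u\in N_{in}(v)$ and $\rho<\tau(u)$. In that case $\tau(u)>\theta$, so $\lambda(u)<\dout(u)$. As $\Lambda\ge L$, this forces $\dout(u)>L$ and hence $\lambda(u)\ge L$. Moreover, $X(u)$ equals $\beta\theta/\lambda(u)$ with probability $\rho/\tau(u)$ and is zero otherwise. Thus, conditionally on the history,
\begin{equation}\label{eq:onestep}
\E[D_j(u)]=0,\qquad |D_j(u)|\le\frac{\theta}{\lambda(u)}\le\frac\theta L,\qquad
\E[D_j(u)^2]\le\frac{\theta}{\lambda(u)}\,\beta\rho P(u,v).
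\end{equation}
Since $\Pi$ is row-stochastic, $Z_j(s)$ is a martingale with steps bounded by $\theta/L$. In particular $\E[\hat x_j]\le\E[Z_j]=x$. Each push adds at least $\alpha\theta$ to the reserves, so the expected number of pushes is at most $M/(\alpha\theta)$. The search therefore terminates almost surely, and $\E[\hat x]\le x$ by monotone convergence.

\emph{Cost.} A push of size $\rho$ at $v$ updates $u\in N_{in}(v)$ with probability at most $\rho/\tau(u)=\rho\lambda(u)P(u,v)/\theta$. The sizes of all pushes at $v$ sum to $\hat x(v)/\alpha$. Using $\beta Px\le x$, the expected number of updates of $u$ is at most
\[
\frac{\lambda(u)}{\alpha\theta}(Px)(u)\le\frac{\lambda(u)x(u)}{\alpha\beta\theta}.
\]
A push inspects at most one in-neighbor that it does not update. With doubly linked buckets, each update takes constant time.

It remains to locate the highest nonempty bucket. A push raises any residue by at most $\max\{\rho,\theta\}=\rho$, so the index of that bucket rises by at most one. After each push, we raise a pointer by one and then lower it to the first nonempty bucket. Its total movement is at most twice the number of pushes plus $O(\log(2/\theta))$. The last term is $O(M/\theta)$ because $M\ge\alpha$. Since $\lambda(u)\ge1$, the time bound follows. \qed

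\subsection{Proof of Lemma~\ref{lem:growth}}

We first derive a moment inequality, which is also used for Lemma~\ref{lem:error}. Note that \eqref{eq:step} and~\eqref{eq:onestep} hold for any initial residues and bucket order.

\emph{Propagation of variance.} Let $Q=2\alpha\sum_{i\ge0}\beta^{3i/2}P^i$. We have $\sum_i\beta^{i/2}\le2/\alpha$. For any vector $y$, with $y^2$ its entrywise square, the Cauchy--Schwarz and Jensen inequalities give
\[
(\Pi y)(s)^2\le\alpha^2\sum_i\beta^{i/2}\cdot\sum_i\beta^{3i/2}(P^iy)(s)^2\le(Qy^2)(s).
\]
Let $W_j(s)$ be the sum of the conditional variances of the first $j$ steps of $Z(s)$. By \eqref{eq:U}, \eqref{eq:step} and~\eqref{eq:onestep}, we get $W_j\le QU_j$. We also record that
\begin{equation}\label{eq:Q}
y\ge0\ \text{ and }\ \beta Py\le y\quad\Longrightarrow\quad Qy\le2\alpha\sum_i\beta^{i/2}y\le4y .
\end{equation}
The hypothesis holds for $\one$, for $\Pi r_0$ with any $r_0\ge0$, and for their nonnegative combinations.

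\emph{The moment inequality.} Fix $s$ and $0<\mu\le L/\theta$, and put $f=Z_j(s)-Z_0(s)$. We use the standard exponential supermartingale (cf.~\cite{Freedman}). Each step of $\mu Z(s)$ has absolute value at most $1$, and $e^a\le1+a+a^2$ for $|a|\le1$. Conditioning step by step gives
\[
\E\exp(\pm\mu f-\mu^2W_j(s))\le1 .
\]
Hence $F=\max\{0,\mu|f|-\mu^2W_j(s)\}$ satisfies $\Pr[F>a]\le2e^{-a}$ for $a\ge0$, and so $\E[F^L]\le2\cdot L!\le L^L$. Since $|f|\le\mu W_j(s)+F/\mu$, Minkowski's inequality yields
\begin{equation}\label{eq:moment}
\|Z_j(s)-Z_0(s)\|_L\le\mu\sum_uQ(s,u)\|U_j(u)\|_L+\frac L\mu .
\end{equation}

\emph{The bound on the reserves.} Let $\varphi(s)=\|Z_j(s)\|_L$, which is finite because the steps are bounded. Whenever $U_j(u)\ne0$, we have $\lambda(u)\ge L$. Therefore
\[
U_j\le\frac{\theta}{\alpha L}\,\beta P\hat x_j\le\frac{\theta}{\alpha L}\,\beta PZ_j .
\]
Apply~\eqref{eq:moment} with $\mu=\alpha L/(8\theta)$. With $y=\Pi r_0+(8\theta/\alpha)\one$, it gives $\varphi\le y+\frac18Q\beta P\varphi$. Let $K=\max_s\varphi(s)/y(s)$. Then $\beta P\varphi\le Ky$, and~\eqref{eq:Q} implies $\varphi\le(1+K/2)y$. Thus $K\le1+K/2$, that is, $K\le2$. The lemma follows from $0\le\hat x_j\le Z_j$. \qed

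\subsection{Proof of Lemma~\ref{lem:variation}}

Fix $u$ and $j$. Let $T$ be the least $i<j$ such that push $i+1$ takes place and $\rho_{i+1}<\tau(u)$. Let $T=j$ if there is no such $i$. This is a stopping time, because the history up to push $i$ determines $\rho_{i+1}$. Put $Y=\hat x_j-\hat x_T$. Every push that contributes to~\eqref{eq:U} occurs after time $T$, so
\begin{equation}\label{eq:UY}
U_j(u)\le\frac{\theta}{\alpha\lambda(u)}\sum_v\beta P(u,v)Y(v).
\end{equation}
We bound $\|Y(v)\|_L$ in two ways. First, $0\le Y\le\hat x_j$, so Lemma~\ref{lem:growth} gives
\[
\|Y(v)\|_L\le2x(v)+16\theta/\alpha\le20(x(v)+\theta)/\alpha .
\]
Second, condition on the history up to time $T$. If $T=j$, then $Y=0$. Otherwise push $T+1$ is taken from the highest bucket, so $r_T\le2\tau(u)\one$ and $\Pi r_T\le2\tau(u)\one$. The rest of the run is a search started from $r_T$, and $Y$ is its reserve vector after $j-T$ pushes. By Lemma~\ref{lem:growth} and $\theta\le\tau(u)$, the conditional $L$-th moment of $Y(v)$ is at most
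\[
(4\tau(u)+16\theta/\alpha)^L\le(20\tau(u)/\alpha)^L .
\]
Hence $\|Y(v)\|_L\le20\tau(u)/\alpha$. Apply Minkowski's inequality to~\eqref{eq:UY}, using the smaller of the two bounds for each $v$. \qed

\subsection{Proof of Lemma~\ref{lem:error}}

Write $a=\theta/\e=10^{-6}\alpha^2$. We claim that
\begin{equation}\label{eq:claim}
\|U_j(u)\|_L\le\frac{60a}{\alpha^2L}\big(\e^2+c\e\,x(u)\big)\qquad\text{for all $u$ and $j$.}
\end{equation}
If $\lambda(u)=\dout(u)$, then $\tau(u)=\theta$ and $U_j(u)=0$. Otherwise, by Lemma~\ref{lem:variation}, it suffices to show
\[
C(u):=\frac{\theta}{\lambda(u)}\sum_v\beta P(u,v)\min\{\tau(u),x(v)+\theta\}\le\frac{3a}{L}\big(\e^2+c\e\,x(u)\big).
\]
There are three cases.
\begin{itemize}
\item If $\lambda(u)=\sqrt{L\dout(u)}$, then $C(u)\le\theta\tau(u)/\lambda(u)=\theta^2/L\le a\e^2/L$.
\item If $\lambda(u)=\Lambda$ and (a) holds, then $\beta Px\le x$ gives
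\[
C(u)\le\frac\theta\Lambda\big(x(u)+\theta\big)\le\frac aL\big(c\e\,x(u)+\e^2\big).
\]
\item Suppose that $\lambda(u)=\Lambda$ and (b) holds. The out-neighbors with $x(v)<\e$ contribute at most $2\e\theta/\Lambda\le2a\e^2/L$. For the others, $\min\{\tau(u),x(v)+\theta\}\le\sqrt{2\tau(u)x(v)}$. There are at most $\dout(u)$ of them, and their values $x(v)$ sum to at most $M_\e$. By Cauchy--Schwarz, they contribute at most
\[
\frac\theta\Lambda\sqrt{\frac{2\tau(u)M_\e}{\dout(u)}}
=\sqrt{\frac{2\theta^3M_\e}{\Lambda^3}}
\le\frac{\sqrt{2a^3}\,\e^2}{L}\le\frac{a\e^2}{L}.
\]
\end{itemize}
This proves~\eqref{eq:claim}. Now fix $s$ and let $\sigma=\max\{\e,c\,x(s)\}$. By~\eqref{eq:Q}, applied to $\e^2\one+c\e x$,
\[
\sum_uQ(s,u)\|U_j(u)\|_L\le\frac{240a}{\alpha^2L}\big(\e^2+c\e\,x(s)\big)\le\frac{\sigma^2}{2000L}.
\]
Use~\eqref{eq:moment} with $\mu=20L/\sigma\le L/\theta$ to get $\|Z_j(s)-x(s)\|_L\le\sigma/100+\sigma/20$. By Fatou's lemma, the same bound holds at termination. At that point all residues are below $\theta$, so $|Z(s)-\hat x(s)|\le\theta\le10^{-6}\sigma$. The total error is less than $\sigma/8$. \qed

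\subsection{Proof of Lemma~\ref{lem:det}}

Consider the run with parameter $J$, where $\theta=\e/2$. With $\xi=1$, an in-neighbor is updated exactly if $\rho\ge\tau(u)$ and is skipped otherwise. As in the proof of Lemma~\ref{lem:cost}, a skipped node has $\lambda(u)\ge J$. It loses $\beta\rho/\dout(u)\le\theta/\lambda(u)\le\theta/J$. Identity~\eqref{eq:step} still holds, so each push lowers each $Z(s)$ by an amount in $[0,\theta/J]$. A run that completes within $J$ pushes therefore returns $\hat x$ with $x-2\theta\one\le\hat x\le x$.

In every run $\hat x_j\le x$, so there are at most $M/(\alpha\theta)=2N/\alpha$ pushes. The doubling thus stops at some $J=O(N)$. The cost calculation of Lemma~\ref{lem:cost} applies unchanged and bounds each run by $O(JN)$, since $\lambda(u)\le J$. Summing over $J$ gives $O(N^2)$. \qed

\subsection{Proof of Lemma~\ref{lem:gadget}}

\emph{Parameters.} Let $a_0=\alpha\beta^3/10$ and $A=\max\{192,2/a_0\}$. Define
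\[
\ell=\min\{\gamma,L\},\qquad
\eta=\max\Big\{\frac\ell\gamma,\ 10c,\ \frac{8\e}{a_0}\Big\},\qquad
\kappa=\frac{A\gamma}{\eta}.
\]
The assumptions on $c$ and $\e$ give $\eta\le1$. From $\gamma\le L/c$ we get $\e\le c\le\ell/\gamma$, so $\eta=\Theta(\ell/\gamma)$ and
\begin{equation}\label{eq:signal}
A\ell\le\eta^2\kappa=O(\ell).
\end{equation}
From $\gamma\le g(k)$ we get $\kappa\le A\gamma^2/\ell=A\max\{\gamma,\gamma^2/L\}\le Ak$. Set
\[
R'=\lceil R\rceil,\qquad k'=\lceil\max\{k,4\kappa\}\rceil,\qquad
H=\frac{a_0A\gamma}{\e k'},\qquad h'=\lfloor\min\{h,H\}\rfloor .
\]
Then $k'=\Theta(k)$, and~\eqref{eq:feasible} gives $H=\Omega(h)$. Since $k'\le2\max\{k,4\kappa\}$, we also have $H\ge\min\{a_0Ah/2,\ a_0\eta/(8\e)\}\ge1$. Thus $h'\ge1$ and $h'=\Theta(h)$.

By~\eqref{eq:gadget}, $\pi(u_{i,0},t)=\omega S_i$, where
\[
\omega=\frac{\beta^2q}{k'}\ge\frac{10a_0}{Hk'}=\frac{10\e}{\eta\kappa}.
\]
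Put $\hat S_i=\hat\pi(u_{i,0},t)/\omega$. For every fixed $z$, a correct algorithm achieves
\begin{equation}\label{eq:count}
|\hat S_i-S_i|\le\max\{cS_i,\e/\omega\}\le\frac{\eta}{10}\max\{S_i,\kappa\}
\end{equation}
with probability at least $1-p_f$.

\emph{A test for one row.} Let $\nu=\kappa/k'\le1/4$. Under the distribution $\mathcal D_0$, the entries of $z$ are independent Bernoulli variables of mean $\nu$. This is the distribution claimed in the lemma. Let $\mathcal D_i$ be the same, except that the entries of row $i$ have mean $\nu'=(1+\eta)\nu\le1/2$. By the Chernoff bounds and~\eqref{eq:signal}, both
\[
\Pr_{\mathcal D_0}[S_i>(1+\eta/4)\kappa]\qquad\text{and}\qquad
\Pr_{\mathcal D_i}[S_i<(1+3\eta/4)\kappa]
\]
are at most $e^{-\eta^2\kappa/64}\le e^{-3\ell}$. Suppose that~\eqref{eq:count} holds. Then
\begin{align*}
S_i\le(1+\eta/4)\kappa\ &\Longrightarrow\ \hat S_i\le(1+\eta/10)(1+\eta/4)\kappa<(1+\eta/2)\kappa,\\
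S_i\ge(1+3\eta/4)\kappa\ &\Longrightarrow\ \hat S_i\ge(1-\eta/10)(1+3\eta/4)\kappa>(1+\eta/2)\kappa .
\end{align*}
So comparing $\hat S_i$ with $(1+\eta/2)\kappa$ distinguishes $\mathcal D_0$ from $\mathcal D_i$. Under either distribution, this test errs with probability at most
\[
p:=p_f+e^{-3\ell}\le\min\{0.39,\ 3\cdot2^{-\ell}\},
\]
where we used $p_f\le\min\{1/3,2^{1-L}\}$ and $1\le\ell\le L$.

\emph{Change of measure.} The transcript consists of the algorithm's coins and the sequence of entries read, with their values. It determines the outcome of the test. By the data processing inequality, the Kullback--Leibler divergence of its law under $\mathcal D_0$ from its law under $\mathcal D_i$ is at least
\[
(1-2p)\ln\frac{1-p}{p}=\Omega(\ell).
\]
Let $n_i$ be the number of distinct entries read in row $i$. Under both distributions, a newly read entry is independent of the transcript so far, and its law differs only if it lies in row $i$. By the chain rule, the divergence therefore equals $\E_{\mathcal D_0}[n_i]\cdot\mathrm{kl}(\nu,\nu')$. The divergence between the two Bernoulli laws satisfies
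\[
\mathrm{kl}(\nu,\nu')\le\frac{(\nu'-\nu)^2}{\nu'(1-\nu')}\le2\eta^2\nu=O(\ell/k'),
\]
by~\eqref{eq:signal}. Hence $\E_{\mathcal D_0}[n_i]=\Omega(k')$ for every $i$, and summing over the rows proves the bound.

Nodes added as in the statement are unreachable from the gadget, and they appear in no list that depends on $z$. They change neither $\pi(u_{i,0},t)$ nor the simulation of probes, so the same proof applies. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

\emph{Correctness.} The pilot run has cap $L$, so it satisfies condition (a) of Lemma~\ref{lem:error} with $1$ in place of $c$. Its output thus obeys $\|\hat x(v)-x(v)\|_L\le x(v)/8$ whenever $x(v)\ge\e$. By Minkowski's inequality,
\[
\Big\|\sum_{v:\,x(v)\ge\e}\hat x(v)-M_\e\Big\|_L\le M_\e/8 .
\]
Markov's inequality gives $\Pr[\hat M<M_\e/2]\le4^{-L}$; this is trivial if $M_\e=0$. If $\hat M\ge M_\e/2$, the cap chosen by Algorithm~\ref{alg:main} satisfies (a) or (b). Conditionally on such a pilot, Lemma~\ref{lem:error} and Markov's inequality show that the error at $s$ exceeds
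\[
\max\{\e,c\,x(s)\}=c\max\{\delta,x(s)\}
\]
with probability at most $8^{-L}$. So the randomized branch, run to completion, fails at $s$ with probability at most $4^{-L}+8^{-L}\le2^{-L}\le p_f$. The deterministic branch never fails, so returning the earlier answer cannot increase this probability.

\emph{Cost.} By Lemma~\ref{lem:cost}, the second search takes $O(\e^{-1}\sum_ux(u)\min\{g(\dout(u)),\Lambda\})$ expected time, conditionally on the pilot. Since $\E[\hat M]\le M$, Jensen's inequality gives
\[
\E\min\{g(\dout(u)),\Lambda\}\le\min\big\{g(\dout(u)),\ L/c,\ L+(2L^2N)^{1/3}\big\}.
\]
The pilot has cap $L$, so its expected time obeys the same bound. Together with Lemma~\ref{lem:det}, this proves~\eqref{eq:upper}.

\emph{The three consequences.} If $L\le N$, then $L\le(L^2N)^{1/3}$. If $L>N$, then $N^2\le N(L^2N)^{1/3}$. In both cases~\eqref{eq:upper} is $O(N(L^2N)^{1/3})$. The other terms of $\Gamma$ appear in~\eqref{eq:upper} directly, which proves part~1.

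For a uniformly random $t$, we have $\E_t[\pi(u,t)]=1/n$ for each $u$. Hence $\E_t[M]=1$ and, by concavity of $g$,
\[
\E_t\sum_u\pi(u,t)g(\dout(u))\le g(\bar d).
\]
This proves part~3. By Markov's inequality, all but $\zeta n$ targets satisfy both $M\le2/\zeta$ and $\sum_u\pi(u,t)g(\dout(u))\le2g(\bar d)/\zeta$. For these targets, \eqref{eq:upper} gives the bound $O(g(\bar d)/\e)$, and part~1 with $N=O(1/\e)$ gives the remaining terms of part~2. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

In each part we build a graph with $O(n)$ nodes and $O(m)$ edges. To reach size $\Theta(n)$ and $\Theta(m)$, we add a disjoint simple graph on $n+1$ nodes, all of out-degree $\lceil\bar d\rceil$.

For $\gamma\ge1$, write $k_0=\max\{\gamma,\gamma^2/L\}$. Then $\gamma\le g(k)$ if and only if $k\ge k_0$. Also, $\gamma\le L/c$ implies $k_0\le\gamma/c\le\gamma/\e$.

\emph{Part 1.} Put $\Gamma=\Gamma(\Delta,N)\ge1$ and
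\[
B=\min\{m,N\Gamma\},\quad \gamma=\max\Big\{1,\frac BN\Big\},\quad
k=\max\Big\{k_0,\frac Bn\Big\},\quad R=\frac Bk,\quad h=\max\Big\{1,\frac RM\Big\}.
\]
Note that $\gamma\le\Gamma\le L/c$ and $B\le N\gamma$. We check three facts.
\begin{itemize}
\item $k\le\Delta$. Indeed, $\gamma\le g(\Delta)$ and $B/n\le\bar d\le\Delta$.
\item $k\le R\le n$. The second inequality holds since $k\ge B/n$. The first says that $k^2\le B$. We have $(B/n)^2\le B$ because $B\le n^2$. If $\gamma=1$, then $k_0^2=1\le B$. Otherwise $B=N\gamma$, and $k_0^2\le N\gamma$ follows from $\gamma\le N$ and $\gamma^3\le L^2N$.
\item $hk\le\gamma/\e$. Indeed, $hk=\max\{k_0,B/n,B/M\}$, where $k_0\le\gamma/\e$ and $B/n\le B/M\le\gamma/\e$.
\end{itemize}
So~\eqref{eq:feasible} holds. Take the gadget of Lemma~\ref{lem:gadget} with the path tail. It has $O(n)$ nodes, $O(Rk+n)=O(m)$ edges, and out-degrees $O(\Delta)$. By~\eqref{eq:gadget}, its total PPR to $t$ is $O(1+R/h)=O(M)$. Add $\lceil M\rceil$ nodes whose only edge points to $t$. Each contributes $\alpha\beta$, so the total becomes $\Theta(M)$. By Lemma~\ref{lem:gadget}, some $z$ forces $\Omega(Rk)=\Omega(B)$ expected probes.

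\emph{Part 2.} Use the parameters of part~1 with $M=1$ and $\Delta=\bar d$. Then $B=\min\{m,\Gamma(\bar d,1/\e)/\e\}$, $h=R$ and $k\le\min\{\bar d,R\}$. Take $\lceil n/R\rceil$ disjoint gadgets with fan tails and independent matrices. Together they have $\Theta(n)$ nodes, $\Theta(n)$ targets, and $O(nk)=O(m)$ edges.

For each target, count the distinct entries that the algorithm reads in that target's own gadget. This count is always $O(B)$, and its expectation is $\Omega(B)$ by Lemma~\ref{lem:gadget}. Fix the matrices so that the expected counts, now over the algorithm's coins alone, sum to $\Omega(nB)$. Each of the $\Theta(n)$ terms is $O(B)$, so $\Omega(n)$ of them are $\Omega(B)$.

\emph{Part 3.} Put
\[
\gamma=\min\{g(\bar d),L/c\},\quad B=\min\{m,\gamma/\e\},\quad
k=\max\{k_0,B/n\},\quad h=B/k,\quad R=n .
\]
We have $k_0\le\min\{\bar d,\gamma/\e\}\le B$. Hence $k\le\bar d$, $1\le h\le n$ and $hk=B\le\gamma/\e$, so~\eqref{eq:feasible} holds. The gadget with the fan tail has $\Theta(n)$ nodes and $O(m)$ edges. By Lemma~\ref{lem:gadget}, each of its $\Theta(h)$ targets takes $\Omega(nk)$ expected probes, under one common distribution of $z$. For some $z$, the sum over the targets is therefore $\Omega(nhk)=\Omega(nB)$. Dividing by the number of nodes completes the proof. \qed

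\end{document}
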